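# A short proof of Anderson localization under localized time-quasi-periodic driving

Claude

*Autonomous unpublished manuscript*

## 1. The theorem, earlier work, and what is new

Let $d,\nu\ge1$ and $D=d+\nu$. Write $x=(j,n)\in\mathbb Z^d\times\mathbb Z^\nu$, and let $|\cdot|$ be the maximum norm. Let $h=\epsilon\Delta+V$ be the Anderson operator acting in $j$. Here $\Delta$ is the adjacency matrix of $\mathbb Z^d$, and the values $v_j$ of $V$ are i.i.d. with a bounded density $g$ supported in $[-1,1]$. Fix $b>0$ and put

$$(Wu)(j,n)=\sum_{i=1}^\nu W_i(j)\big(u(j,n+e_i)+u(j,n-e_i)\big),\qquad \sum_i|W_i(j)|\le2\nu\delta e^{-b|j|},$$

with real $W_i(j)$. On $\ell^2(\mathbb Z^D)$ consider

$$H=(n\cdot\omega)^p+A,\qquad A=h+W,\qquad\omega\in(0,1]^\nu .$$

For $p=1$ this is the Schrödinger quasi-energy operator (2.2) of Bourgain and Wang [BW]. For $p=2$ it is their wave operator (6.2).

**Theorem.** *There is $\epsilon_0>0$ with the following property. Let $0<\epsilon<\epsilon_0$ and $\eta>0$. Let $I=\mathbb R$ if $p=1$, and let $I$ be any bounded interval if $p=2$. Then there is $\delta_0>0$ such that, for every $W$ as above with $\delta<\delta_0$, there exist*

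- *a set $X$ of potentials, of probability at least $1-\eta$, and*
- *for each $V\in X$, a set $\Omega_V\subset(0,1]^\nu$ of measure at least $1-\eta$,*

*such that for $V\in X$ and $\omega\in\Omega_V$ the spectrum of $H$ in $I$ is pure point, with eigenfunctions decaying exponentially in $(j,n)$.*

This is the theorem of [BW, §5] together with its wave version [BW, §6].

**Earlier work.** Localization for $h$ at large disorder is classical [FS, DK, AM, A]. Soffer and Wang [SW] treated periodic driving, and the theorem above is due to [BW]. Their proof uses two large-deviation inductions, the multiscale lemma of [BGS], bounds on the number of components of semi-algebraic sets, and an energy-elimination argument based on [BG]. The wave case also needs a matrix-valued Cartan estimate on non-convex regions. The later refinements of this method that I know, such as [JLS, L], keep the semi-algebraic and Cartan machinery. I know of no simpler proof, although I could not search the literature.

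**What is new.** The proof below has a single induction for each operator. It uses no semi-algebraic geometry and no Cartan estimate. The only substantial result it quotes is localization for the undriven operator $h$, which [BW] also quote.

1. For $p=1$, the spectra of *any two disjoint boxes* are separated with high probability. If the boxes are separated in $j$, we vary $V$. If they are separated in $n_i$, their eigenvalue differences are monotone in $\omega_i$. These differences are invariant under a common translation in $n$, so one union bound removes all relevant double resonances, at all energies. The Schrödinger proof is complete at the end of §4.
2. For $p=2$, a rank bound for a Riesz projection replaces the Cartan estimate. Cauchy's estimate for the roots of a polynomial replaces the semi-algebraic elimination.

**Borrowed ideas.** The induction and Lemma 4 follow the pattern of [FS, DK]. Deterministic inductions based on excluding multiple resonances appear in [FSW] and in Chulaevsky's work. Radial descent and two-box Wegner estimates can be found in [CS]. From [BW] I take the separate treatment of boxes near to and far from the driving and, in §5, the auxiliary phase and the Diophantine counting. Tracking complex zeros in the phase appears in [B]. The use of the steepness of $\omega\mapsto n\cdot\omega$ comes from [BG].

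## 2. Preliminaries

Let $\mathbb P$ be the joint law of $(V,\omega)$, with $\omega$ uniform and independent of $V$. By Fubini's theorem and Markov's inequality, it suffices to prove localization on an event of probability at least $1-\eta^2$. A set used as a subscript denotes restriction of a matrix to that set.

### Three standard facts

**Static localization** ([AM, A]; see [AW, Chapters 6–7]). *There is $\epsilon_0=\epsilon_0(d,g)>0$ such that for $0<\epsilon<\epsilon_0$ there are $C,\alpha>0$ with*

$$\mathbb E\sup_{|f|\le1}|f(h_Q)(j,j')|\le Ce^{-\alpha|j-j'|}\tag{1}$$

*for all finite $Q\subset\mathbb Z^d$ and $j,j'\in Q$.* We take $\epsilon_0\le1/(4d)$.

**Shnol's principle.** *It suffices to show that every polynomially bounded solution of $Hu=Eu$ with $E\in I$ decays exponentially.*

Indeed, let $\mu_{xy}$ be the matrix entries of the spectral measure of $H$. Put $w(x)=(1+|x|)^D$ and $\mu=\sum_xw(x)^{-2}\mu_{xx}$. For $\mu$-a.e. $E$, the functions $u_y(x)=\frac{d\mu_{xy}}{d\mu}(E)$ solve $Hu_y=Eu_y$, satisfy $|u_y(x)|\le w(x)w(y)$, and are not all zero. If they decay, then $\mu$-a.e. $E\in I$ belongs to the countable set of eigenvalues.

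For the third fact, a *box* is a product of $D$ finite intervals of integers. Its *base* is its projection to $\mathbb Z^d$.

**Lemma 1** (Wegner's estimate, proved as in [St]). *Fix $\omega$, a real $E$, and a box $\Lambda$ with base $Q$. Then*

$$\mathbb P_V\{\operatorname{dist}(E,\sigma(H_\Lambda))<\kappa\}\le2\|g\|_\infty|\Lambda|^2\kappa .$$

*The same holds for $h_Q$, with $|Q|$ in place of $|\Lambda|$. If $\Lambda,\Lambda'$ have disjoint bases, then*

$$\mathbb P_V\{\operatorname{dist}(\sigma(H_\Lambda),\sigma(H_{\Lambda'}))<\kappa\}\le2\|g\|_\infty|\Lambda|^2|\Lambda'|\kappa.\tag{2}$$

*Proof.* Each ordered eigenvalue $\lambda$ is nondecreasing in every $v_j$. It drops by $2\kappa$ when all $v_j$, $j\in Q$, are lowered by $2\kappa$. Lower them one at a time. If initially $|\lambda-E|<\kappa$, then at some step the inequality $\lambda\le E-\kappa$ turns from false to true. Given the other variables, this confines the variable lowered at that step to an interval of length $2\kappa$. Now sum over steps and eigenvalues. For (2), condition on the potential in the base of $\Lambda'$. ∎

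### Scales and good boxes

For a large integer $L_0$ put

$$L_{k+1}=L_k^{10D},\qquad\delta_0=\frac{e^{-bL_0}}{4\nu},\qquad\gamma=\frac{\min(b,\alpha)}5,\qquad\gamma_k=(1+2^{-k})\gamma,\qquad q_k=e^{-\gamma_kL_k}.$$

Constants $C$ may depend on $d,\nu,b,g,\epsilon,I$, but not on $L_0$, $k$ or $W$. All inequalities are asserted for $L_0$ large, uniformly in $k$. Note that $L_k^C$ is negligible against $\exp(L_{k-1}^c)$ for fixed $c>0$.

An event is *likely* if its probability tends to $1$ as $L_0\to\infty$, uniformly in $W$ with $\delta<\delta_0$. We must show that localization holds on a likely event.

Let $\Lambda_k(x)=\{y:|y-x|\le L_k\}$. A **$k$-box** is a box of diameter at most $2L_k$ contained in the slab $\{|j|\le L_{k+3}\}$. We regard $k$ as part of its data. There are two kinds.

- A $k$-box $\Lambda$ is **weak** if $k=0$ or if it misses $\{|j|\le L_k\}$. Then $\|W_\Lambda\|\le e^{-bL_k}$.
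- Otherwise it is **central**. Then it lies in $\{|j|\le3L_k\}$, so $\Lambda^x:=\Lambda\cap\Lambda_{k-1}(x)$ is a $(k-1)$-box for every $x\in\Lambda$.

For $\theta\in\mathbb C$ and $E\in\mathbb R$ put

$$H(\theta)=(\theta+n\cdot\omega)^p+A,\qquad G_\Lambda=(H_\Lambda(\theta)-E)^{-1}.$$

For $p=1$ only $\theta=0$ will be used. At a given $(\theta,E)$, a $k$-box is **nonresonant** if $G_\Lambda$ exists and $\|G_\Lambda\|\le e^{\sqrt{L_k}}$. It is **good** if, in addition,

$$\sum_{y\in\Lambda,\ |y-x|\ge L_k}|G_\Lambda(x,y)|\le q_k\qquad\text{for all }x\in\Lambda.$$

Suppose that $(H_\Lambda(\theta)-E)u=f$ on a set $\Lambda\subset\mathbb Z^D$, that $x\in\Lambda$, and that $\Lambda'=\Lambda\cap\Lambda_k(x)$ is a good $k$-box. Then

$$|u(x)-(G_{\Lambda'}f)(x)|\le q_k\max_{z\in\Lambda,\ |z-x|\le L_k+1}|u(z)|.\tag{3}$$

To see this, write $u=G_{\Lambda'}(f-f_1)$ on $\Lambda'$, where $f_1(y)=\sum_{z\in\Lambda\setminus\Lambda'}A(y,z)u(z)$. The function $f_1$ vanishes unless $|y-x|=L_k$. It is bounded by the maximum in (3), because the off-diagonal entries in a row of $A$ have total modulus at most $2d\epsilon+4\nu\delta\le1$.

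Finally, let $\mathcal A$ be the event that, for every $k$ and every base $Q$ of a $k$-box,

$$\sup_{|f|\le1}|f(h_Q)(j,j')|\le e^{-\alpha L_k/2}\qquad(j,j'\in Q,\ |j-j'|\ge L_k).$$

By (1), it fails with probability at most $\sum_kL_k^Ce^{-\alpha L_k/2}$. So $\mathcal A$ is likely.

## 3. Three deterministic lemmas

**Lemma 2.** *On $\mathcal A$, at any $(\theta,E)$, every nonresonant weak $k$-box is good.*

*Proof.* Put $L=L_k$ and $G^0=(H_\Lambda(\theta)-W_\Lambda-E)^{-1}$. A Neumann series gives

$$\|G^0\|\le2e^{\sqrt L},\qquad\|G_\Lambda-G^0\|\le2e^{2\sqrt L-bL}.$$

The matrix $G^0$ is a direct sum over $n$ of functions of $h_Q$, each bounded by $2e^{\sqrt L}$ on $\sigma(h_Q)$. Hence $|G^0(x,y)|\le2e^{\sqrt L-\alpha L/2}$ for $|x-y|\ge L$. Sum over $y$ and use $\gamma_k\le2\gamma<\min(b,\alpha/2)$. ∎

**Lemma 3.** *Fix $(\theta,E)$, and let $\Lambda$ be a nonresonant central $k$-box. Suppose that $\Lambda^x$ is good for all $x\in\Lambda\setminus B$, where $|B|\le L_k^{1/4}$. Then $\Lambda$ is good.*

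*Proof.* Put $L=L_k$, $\ell=L_{k-1}$, $s=\ell+1$, $q=q_{k-1}$ and $N=\lceil\sqrt L\rceil$. Fix $x,y\in\Lambda$ with $|x-y|\ge L$. Let

$$u=G_\Lambda(\cdot,y),\qquad m(t)=\max_{z\in\Lambda,\ |z-x|\le t}|u(z)|.$$

If $z\notin B$ and $|z-x|\le L-s$, then $y\notin\Lambda^z$, so (3) gives

$$|u(z)|\le q\max_{|z'-z|\le s}|u(z')|.\tag{4}$$

*Claim. If $0\le t\le L-s$ and the shell $t-2Ns-1\le|z-x|\le t$ misses $B$, then $m(t)\le q\,m(t+s)$.*

If the maximum $m(t)$ is attained in the shell, this follows from (4). Otherwise, let $\chi$ be the indicator of $\{|z-x|<t-Ns\}$, so that $m(t)\le\|\chi u\|_2$. We have

$$(H_\Lambda(\theta)-E)\chi u=[A_\Lambda,\chi]u.$$

The right side involves only values of $u$ at distance $t-Ns-1$ or $t-Ns$ from $x$. By $N$ iterations of (4), these are at most $q^Nm(t)$ in modulus. Nonresonance now gives

$$m(t)\le e^{\sqrt L}|\Lambda|^{1/2}q^Nm(t)\le\tfrac12m(t).$$

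Thus $m(t)=0$, and the claim holds in this case too.

Apply the claim to the multiples $t$ of $s$ in $[0,L-s]$. Each point of $B$ spoils at most $2N+2$ of them, and for those we use $m(t)\le m(t+s)$. Since $m\le e^{\sqrt L}$,

$$|\Lambda|\,|G_\Lambda(x,y)|=|\Lambda|\,m(0)\le|\Lambda|e^{\sqrt L}q^{L/s-4L^{3/4}}\le e^{-(\gamma_{k-1}-C/\ell)L}\le q_k.$$

The last step uses $C/L_{k-1}\le2^{-k}\gamma$. ∎

**Lemma 4.** *Let $\theta=0$. The following two conditions imply localization in $I$.*

**(a)** *For every $E\in I$ and every $k$, each nonresonant $k$-box is good.*

**(b)** *For each $x_0$ and all sufficiently large $k$, there are no $E\in I$ and $x$ with $L_{k+1}\le|x|\le3L_{k+2}$ for which $\Lambda_k(x_0)$ and $\Lambda_k(x)$ are both resonant.*

*Proof.* Let $u$ be a polynomially bounded solution of $Hu=Eu$, with $E\in I$ and $u(x_0)\ne0$. By (3), with $\Lambda=\mathbb Z^D$ and $f=0$, the box $\Lambda_k(x_0)$ is good for only finitely many $k$. By (a), it is resonant for all large $k$. By (b) and (a), all boxes $\Lambda_k(z)$ with $L_{k+1}\le|z|\le3L_{k+2}$ are then good.

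Given $x$ with $|x|$ large, choose $k$ with $2L_{k+1}\le|x|<2L_{k+2}$. Starting at $x$, iterate (3) a total of $\lfloor|x|/(2L_k+2)\rfloor$ times. Every point $z$ reached satisfies $|x|/2\le|z|\le3|x|/2$, so this is allowed. Each step gains a factor $e^{-\gamma L_k}$. With the polynomial bound on $u$, we get $|u(x)|\le e^{-\gamma|x|/3}$ for large $|x|$. Shnol's principle finishes the proof. ∎

## 4. Proof for the Schrödinger operator

Let $p=1$ and $\theta=0$.

**Lemma 5.** *Any two disjoint $k$-boxes satisfy*

$$\mathbb P\{\operatorname{dist}(\sigma(H_\Lambda),\sigma(H_{\Lambda'}))<\kappa\}\le L_k^C\kappa.$$

*Proof.* Disjoint boxes are separated in some coordinate. If it is a coordinate of $j$, use (2).

Otherwise, after exchanging the boxes if necessary, $n_i\le c$ on $\Lambda$ and $n_i\ge c+1$ on $\Lambda'$ for some $i$ and $c$. Increasing $\omega_i$ by $t>0$ adds the diagonal matrix $tn_i$ to $H$. By min–max, each ordered eigenvalue $\lambda$ of $H_\Lambda$ has increment at most $ct$. Each ordered eigenvalue $\lambda'$ of $H_{\Lambda'}$ has increment at least $(c+1)t$. So $|\lambda'-\lambda|<\kappa$ confines $\omega_i$ to an interval of length at most $2\kappa$. Sum over the pairs $\lambda,\lambda'$. ∎

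Let $\mathcal B$ be the event that, for every $k$, any two disjoint $k$-boxes at distance at most $L_{k+3}$ have spectra at least $2e^{-\sqrt{L_k}}$ apart.

Translating both boxes by $(0,m)$ shifts both spectra by $m\cdot\omega$. Up to such translations, there are at most $L_k^C$ pairs to consider at scale $k$. By Lemma 5, $\mathcal B$ fails with probability at most $\sum_kL_k^Ce^{-\sqrt{L_k}}$, so it is likely.

Work on $\mathcal A\cap\mathcal B$. Two boxes as in the definition of $\mathcal B$ are never resonant at the same energy. This gives (b).

We prove (a) by induction on $k$. Lemma 2 covers weak boxes, including all $0$-boxes. Let $\Lambda$ be a nonresonant central $k$-box, and let $B$ be the set of $x\in\Lambda$ for which $\Lambda^x$ is not good. By induction these boxes $\Lambda^x$ are resonant, so by $\mathcal B$ any two of them intersect. Hence $B$ has diameter at most $2L_{k-1}$, and

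$$|B|\le(2L_{k-1}+1)^D\le L_k^{1/4}.$$

By Lemma 3, $\Lambda$ is good. Lemma 4 now proves the theorem for $p=1$. ∎

## 5. Proof for the wave operator

Let $p=2$, and let $I'$ be the $1$-neighbourhood of $I$. We again verify (a) and (b). Translation in $n$ now shifts the phase $\theta$ rather than the energy, so we use roots in $\theta$ in place of eigenvalues.

For a $k$-box $\Lambda$, put $\widetilde H_\Lambda=H_\Lambda$ if it is central and $\widetilde H_\Lambda=H_\Lambda-W_\Lambda$ if it is weak. Define

$$Z_\Lambda=Z_\Lambda(E)=\{\theta\in\mathbb C:\det(\widetilde H_\Lambda(\theta)-E)=0\},\qquad\rho_k=e^{-L_k^{1/8}}.$$

Then

$$|Z_\Lambda|\le2|\Lambda|,\qquad Z_{\Lambda+(0,m)}=Z_\Lambda-m\cdot\omega.\tag{5}$$

### 5.1. A likely event

Let $\mathcal C$ be the event that the following hold for every $k\ge1$, with $L=L_k$ and $\kappa=\rho_{k-1}^{1/4}$.

**(C1)** $|m\cdot\omega|\ge L^{-\nu-1}$ for all $m\in\mathbb Z^\nu$ with $0<|m|\le2L$.

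**(C2)** For no $(\theta,E)\in\mathbb C\times I'$ are there four pairwise disjoint bases $Q$ of $(k-1)$-boxes, each satisfying

$$\min_{|n|\le L}\operatorname{dist}\big(E-(\theta+n\cdot\omega)^2,\sigma(h_Q)\big)<\kappa.\tag{6}$$

Condition (C1) fails with probability at most $C/L$.

For (C2), fix $\omega$. Inequality (6) forces $|\theta|\le CL$. At the cost of replacing $\kappa$ by $2\kappa$, we may therefore restrict $(\theta,E)$ to a grid of mesh $\kappa/L^2$ with at most $L^C\kappa^{-3}$ points. For one grid point and four disjoint bases, Lemma 1 (applied to real parts) and independence give probability at most $(L^C\kappa)^4$. There are at most $L^C$ choices of bases. So (C2) fails with probability at most $L^C\kappa$.

Summing over $k$ shows that $\mathcal C$ is likely.

### 5.2. The induction

**Proposition 6.** *On $\mathcal A\cap\mathcal C$, the following hold for every $k$-box $\Lambda$ and every $(\theta_0,E)\in\mathbb C\times I'$.*

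*(i) If $\Lambda$ is nonresonant at $(\theta_0,E)$, then it is good there.*

*(ii) If $\operatorname{dist}(\theta_0,Z_\Lambda)\ge\rho_k$, then $\|G_\Lambda(\theta_0)\|\le\frac12e^{\sqrt{L_k}}$.*

In particular, (a) holds.

*Proof.* For weak boxes, (i) is Lemma 2. For (ii), diagonalize $h_Q$. Then $\widetilde H_\Lambda(\theta)-E$ is diagonal, and its diagonal entries are monic quadratics in $\theta$ with roots in $Z_\Lambda$. At $\theta_0$ they have modulus at least $\rho_k^2$. A Neumann series gives $\|G_\Lambda(\theta_0)\|\le2\rho_k^{-2}$, which suffices.

Now let $\Lambda$ be central, and assume the proposition for $k-1$. Put $L=L_k$, $\ell=L_{k-1}$ and $r=\rho_{k-1}^{1/2}$. By translating $\Lambda$ and shifting $\theta_0$, we may assume $|n|\le L$ on $\Lambda$. Let

$$B=\{x\in\Lambda:\operatorname{dist}(\theta_0,Z_{\Lambda^x})\le2r\}.$$

By induction,

$$x\notin B\ \Longrightarrow\ \Lambda^x\text{ is good throughout the disc }|\theta-\theta_0|\le r.\tag{7}$$

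*Step 1: $|B|\le L^{1/4}$.* Let $x=(j,n)\in B$. If $\Lambda^x$ is central, then $|j|\le2\ell$.

If $\Lambda^x$ is weak, with base $Q$, then $E-(z+n'\cdot\omega)^2\in\sigma(h_Q)$ for some $|z-\theta_0|\le2r$ and $|n'|\le L$. In particular $|z+n'\cdot\omega|\le C$. Since $Cr<\rho_{k-1}^{1/4}$, the base $Q$ satisfies (6) at $\theta_0$. By (C2), a maximal disjoint family of these bases has at most three members, so $j$ lies within $2\ell$ of one of at most three points. Altogether, $j$ takes at most $C\ell^d$ values.

For fixed $j$, there are at most $(2\ell+1)^\nu$ possibilities for the translated box $\Lambda'=\Lambda^x-(0,n)$. By (5), $\theta_0+n\cdot\omega$ lies within $2r$ of one of the at most $C\ell^D$ points of $Z_{\Lambda'}$. By (C1), each such point accounts for at most one $n$, because $4r<L^{-\nu-1}$. Hence

$$|B|\le C\ell^{2D}\le L^{1/4}.$$

Together with (7) and Lemma 3, this proves (i).

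*Step 2: a circle on which all subboxes are good.* In proving (ii) we may assume $|\theta_0|\le L^2$. Otherwise the diagonal dominates and $\|G_\Lambda(\theta_0)\|\le1$.

The sets $Z_{\Lambda^x}$, $x\in\Lambda$, contain at most $L^C$ points in all, and $2L^C\rho_{k-1}<r$. So some circle $\Gamma$ centred at $\theta_0$, of radius at most $r$, stays at distance at least $\rho_{k-1}$ from all these points. By induction, every $\Lambda^x$ is good on $\Gamma$.

For $\theta\in\Gamma$ and any $u$, (3) gives $\|u\|_\infty\le2e^{\sqrt\ell}\|(H_\Lambda(\theta)-E)u\|_2$. So $G_\Lambda$ exists on $\Gamma$. Using (3) once more, we have there

$$|G_\Lambda(x,y)|\le2e^{\sqrt\ell},\qquad|G_\Lambda(x,y)-G_{\Lambda^x}(x,y)|\le2e^{\sqrt\ell-\gamma\ell},\tag{8}$$

where $G_{\Lambda^x}$ is extended by zero.

*Step 3: few poles lie inside $\Gamma$.* Let $K=\operatorname{diag}(n\cdot\omega)$ on $\Lambda$, and write $S=\theta+K$ and $G=G_\Lambda(\theta)$. Direct multiplication shows that

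$$M=\begin{pmatrix}-K&1\\E-A_\Lambda&-K\end{pmatrix}\quad\text{has resolvent}\quad(\theta-M)^{-1}=\begin{pmatrix}GS&G\\SGS-1&SG\end{pmatrix}.$$

In particular, $\sigma(M)\subset Z_\Lambda$. Consider the Riesz projection

$$\Pi=\frac1{2\pi i}\oint_\Gamma(\theta-M)^{-1}\,d\theta.$$

Its rank is the number of eigenvalues of $M$ inside $\Gamma$, counted with algebraic multiplicity.

The matrix $S$ is diagonal and entire in $\theta$, with norm at most $2L^2$ on $\Gamma$. For $x\notin B$, the matrix $G_{\Lambda^x}$ is holomorphic on and inside $\Gamma$, by (7). So (8) and Cauchy's theorem bound every entry in the two rows of $\Pi$ indexed by $x$ by $L^Ce^{\sqrt\ell-\gamma\ell}$. All these rows together form a matrix of norm less than $1$.

Consequently, a vector $w=\Pi w$ that vanishes in the $2|B|$ coordinates indexed by $B$ must be zero. Thus

$$\operatorname{rank}\Pi\le2|B|\le2L^{1/4}.$$

*Step 4: the maximum principle.* Let $F(\theta)=\prod(\theta-z)$, the product being over the eigenvalues of $M$ inside $\Gamma$, with algebraic multiplicity. Then $FG$ is holomorphic on and inside $\Gamma$. On $\Gamma$ we have $|F|\le1$, while the hypothesis of (ii) gives $|F(\theta_0)|\ge\rho_k^{2L^{1/4}}$. By the maximum principle and (8),

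$$\|G_\Lambda(\theta_0)\|\le2|\Lambda|e^{\sqrt\ell+2L^{3/8}}\le\tfrac12e^{\sqrt L}.\qquad∎$$

### 5.3. Condition (b) holds almost surely on $\mathcal A\cap\mathcal C$

Fix $x_0$, and take $k$ with $L=L_k\ge|x_0|$. We bound the probability that $\mathcal A\cap\mathcal C$ holds and (b) fails at scale $k$ for some $x=(j,n)$.

If $|j|>3L$, the two boxes have disjoint bases. By (2), all such $x$ together contribute at most $L^Ce^{-\sqrt L}$.

Suppose instead that $|j|\le3L$, so that $|n_i|\ge L_{k+1}$ for some $i$. If both boxes are resonant at some $E\in I$, then an eigenvalue $\lambda\in I'$ of $H_{\Lambda_k(x_0)}$ lies at distance less than $2e^{-\sqrt L}$ from $\sigma(H_{\Lambda_k(x)})$. Apply Proposition 6(ii) at $(0,\lambda)$ and use (5). We find that

$$|n\cdot\omega-z|<\rho_k\tag{9}$$

for some $z\in Z_{\Lambda_k(j,0)}(\lambda)$. This $z$ is a root of

$$P_j(\omega,z)=\det\big(\widetilde H_{\Lambda_k(j,0)}(z)\otimes1-1\otimes H_{\Lambda_k(x_0)}\big).$$

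The polynomial $P_j$ does not depend on $E$ or $n$. It is monic in $z$ and has total degree $m\le CL^{2D}$. We estimate the measure of all $\omega$ for which (9) holds for some root of $P_j$.

Fix $V$, $j$, $i$ and all frequencies except $s=\omega_i$. For complex $|s|\le2$, the matrix in the determinant is $z^2+O(L|z|+L^2)$ in norm. So every root satisfies $|z|\le CL$.

Remove repeated factors of $P_j$ in $\mathbb C[s,z]$, which does not change its roots. The discriminant in $z$ is then a nonzero polynomial in $s$ of degree at most $2m^2$. On any disc free of its zeros, the roots $z(s)$ are holomorphic functions.

Delete from $(0,1]$ all points within distance $\tau=L^2/L_{k+1}$ of a zero of the discriminant. The deleted set has measure at most $4m^2\tau$ and does not depend on $n$. What remains consists of at most $2m^2+1$ intervals. On each of them the roots are given by at most $m$ smooth functions, and Cauchy's estimate gives

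$$|z'(s)|\le CL/\tau\le L_{k+1}/2.$$

Since $|n_i|\ge L_{k+1}$, the function $s\mapsto n\cdot\omega-\operatorname{Re}z(s)$ is monotone on each interval, with derivative at least $1$ in modulus. So for each $n$, each interval and each root, (9) holds on a set of measure at most $2\rho_k$.

Sum over roots, intervals and $|n|\le3L_{k+2}$. Then integrate over the fixed variables and sum over $i$ and $j$. Including the first case, the probability of failure at scale $k$ is at most

$$L^Ce^{-\sqrt L}+CL^{d+4D+2-10D}+L^C\rho_k\le1/L_k.$$

This is summable in $k$, and there are countably many $x_0$. By Borel–Cantelli, (b) holds almost surely on the likely event $\mathcal A\cap\mathcal C$. Lemma 4 proves the theorem for $p=2$. ∎
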